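\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\artanh}{artanh}
\title{Location of the First Vortices for Rotating Two-Component Focusing Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of two-component focusing Bose gases in the trap $V(x)=x_1^2+\Lambda^2x_2^2$, $\Lambda>1$, with rotational velocity $0<\Om<2$, as the interspecies attraction $\beta$ tends to its critical value $\beta^*$. Gao, Guo, Li and Luo excluded vortices up to a distance of order $(\beta^*-\beta)^{-1/12}$. We locate the first vortices for every $\Om$ when the anisotropy is weak, and for every $\Lambda$ when the rotation is slow. The vortex-free radius equals
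$C_1(\beta^*-\beta)^{-1/4}+C_2(\beta^*-\beta)^{1/12}+O((\beta^*-\beta)^{1/4})$,
where $C_1,C_2>0$ are determined by a caustic of the linear problem. Four chains of vortices of degree one begin at this radius, and their positions are given by the zeros of the Airy function.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider the rotating Gross--Pitaevskii system
\begin{equation}\label{sys}
-\Delta u_j+Vu_j+i\Om\,x^\perp\cdot\nabla u_j=\mu u_j+a_j|u_j|^2u_j+\beta|u_{3-j}|^2u_j\quad\hbox{in }\R^2,\quad j=1,2,
\end{equation}
with $x^\perp=(-x_2,x_1)$, $V(x)=x_1^2+\Lambda^2x_2^2$, $\Lambda\ge1$ and $0<\Om<2$. The constants $a_1,a_2,\beta$ are positive, so all interactions are attractive. A ground state is a minimizer of
\[
F(u_1,u_2)=\sum_{j=1}^2\big\langle u_j,(-\Delta+V+i\Om\,x^\perp\cdot\nabla)u_j\big\rangle-\frac12\int_{\R^2}\big(a_1|u_1|^4+a_2|u_2|^4+2\beta|u_1u_2|^2\big)
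\]
under the constraint $\|u_1\|_2^2+\|u_2\|_2^2=1$, with $u_j\in\mathcal H=\{u\in H^1(\R^2,\C):|x|u\in L^2\}$. Its zeros are called vortices.

Let $w$ be the positive radial solution of $-\Delta w+w=w^3$ in $H^1(\R^2)$, which is unique \cite{K}, and let $a^*=\|w\|_2^2$. We fix $0<a_1,a_2<a^*$ and put
\begin{gather*}
\beta^*=a^*+\sqrt{(a^*-a_1)(a^*-a_2)},\qquad \gamma_j=1-\frac{\sqrt{a^*-a_j}}{\sqrt{a^*-a_1}+\sqrt{a^*-a_2}},\\
\alpha=\Big[\frac{2\gamma_1\gamma_2(\beta^*-\beta)}{\int_{\R^2}Vw^2}\Big]^{1/4}.
\end{gather*}

For one component near collapse, vortices were excluded in the whole plane by Guo, Luo and Yang \cite{GLY} when the trap is round, and in a large disc by Guo \cite{Guo} when it is not. The system was treated by Gao, Guo, Li and Luo \cite{GGLL}. We use the following facts from \cite[Theorems 1.1, 3.1, 4.1 and 5.1]{GGLL}. A minimizer $(u_{1\beta},u_{2\beta})$ exists for $\beta<\beta^*$. For $\beta$ near $\beta^*$ it is unique up to a constant phase in each component. With suitable phases, it and its multiplier $\mu_\beta$ satisfy
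\begin{equation}\label{known}
\alpha^2\mu_\beta=-1+O(\alpha^4),\qquad \sqrt{a^*}\,\alpha\,u_{j\beta}(\alpha x)\to\sqrt{\gamma_j}\,w(x)\ \hbox{ uniformly as }\beta\nearrow\beta^*.
\end{equation}
Let $R_\beta$ be the distance from the origin to the zero set of $u_{1\beta}u_{2\beta}$. The main result of that paper \cite[Theorem 1.3]{GGLL} gives, for $\beta$ near $\beta^*$, that $R_\beta=\infty$ if $\Lambda=1$ and $R_\beta\ge c\,\alpha^{-1/3}$ if $\Lambda>1$. It does not decide whether vortices occur when $\Lambda>1$. Our purpose is to compute $R_\beta$ and to describe the vortices near that radius.

\subsection{Main results}
We work in either of the ranges
\[
\hbox{(I)}\quad 0<\Om<2,\ \ 1<\Lambda<\Lambda_0(\Om);\qquad\qquad \hbox{(II)}\quad\Lambda>1,\ \ 0<\Om<\Om_0(\Lambda).
\]
Write $-d_1>-d_2>\cdots$ for the zeros of the Airy function $\Ai$, so that $d_1=2.338\ldots$

\begin{thm}\label{main}
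There are thresholds $\Lambda_0(\Om)>1$ and $\Om_0(\Lambda)\in(0,2)$ with the following property. Assume {\rm(I)} or {\rm(II)}. Then there exist a real analytic arc $Y:[0,\rho]\to(0,\infty)^2$ with $|Y|'>0$ and a number $R_1\in(|Y(0)|,|Y(\rho)|)$, depending only on $\Lambda$ and $\Om$, such that for $\beta^*-\beta>0$ small:
\begin{enumerate}
\item For every $n$ with $\alpha^{4/3}d_n\le\rho$, both $u_{1\beta}$ and $u_{2\beta}$ have a nondegenerate zero of degree $+1$ at a point
\begin{equation}\label{pos}
x^{(n)}=\alpha^{-1}Y(\alpha^{4/3}d_n)+O(\alpha)
\end{equation}
and at its three images under reflections in the axes. These points are distinct, and the error is uniform in $n$.
\item Neither component has any other zero in $\{|x|\le R_1/\alpha\}$.
\end{enumerate}
In particular, with $R_*=|Y(0)|$ and $c_*=|Y|'(0)>0$,
\begin{equation}\label{radius}
R_\beta=R_*\alpha^{-1}+c_*d_1\alpha^{1/3}+O(\alpha)\quad\hbox{as }\beta\nearrow\beta^*.
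\end{equation}
\end{thm}

The point $Y(0)$ is a caustic: it solves $\Phi_t=\Phi_{tt}=0$ for the explicit phase $\Phi$ in \eqref{Phi}. The next result shows how it moves to infinity when the trap becomes round or the rotation stops. Put
\begin{equation}\label{nu}
\nu=1-\Om/2\ \hbox{ in (I)},\qquad \nu=1/\Lambda\ \hbox{ in (II)},\qquad \chi_0=\nu^{-\nu}(1-\nu)^{\nu-1}.
\end{equation}

\begin{thm}\label{const}
As $\Lambda\searrow1$ with $\Om$ fixed, and as $\Om\searrow0$ with $\Lambda$ fixed, we have respectively
\[
R_*\sim\frac12\Big[\frac{2\Om(2+\Om)\chi_0}{\Lambda^2-1}\Big]^{1/\Om},\qquad
R_*\sim\frac1{2\Lambda}\Big[\frac{(\Lambda^2-1)\sqrt{\chi_0}}{\Om}\sin\frac{\pi}{2\Lambda}\Big]^{\Lambda/(\Lambda-1)}.
\]
The polar angle of $Y(0)$ tends to $\pi(2-\Om)/4$ in the first limit and to $\pi/2$ in the second.
\end{thm}

Since $\#\{n:d_n\le D\}=\frac2{3\pi}D^{3/2}+O(1)$, Theorem \ref{main} also counts the vortices. For small $s>0$, each component has $\frac8{3\pi}s^{3/2}\alpha^{-2}+O(1)$ of them in $\{|x|\le|Y(s)|/\alpha\}$.

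We expect Theorem \ref{main} to hold for all $\Lambda>1$ and $0<\Om<2$, but we do not prove this, and our thresholds are not explicit. Outside (I) and (II) the argument gives only the lower bound $R_\beta\ge c(\beta^*-\beta)^{-1/4}$; see Lemma \ref{lower}.

\subsection{Proof strategy of Theorem \ref{main}}
The vortices lie where the minimizer is exponentially small, so expansions in powers of $\alpha$ cannot detect them. We proceed in three steps.

In the first step (Section 2) we show that the minimizer is a positive superposition of complex Gaussians, in which wide or anisotropic Gaussians have exponentially small weight. The minimizer then becomes an average of Laplace integrals in the heat time $t$.

In the second step (Section 3) we move these integrals into the complex $t$-plane. The leading one exhibits exponential cancellation, so the smallness of the cubic term does not by itself allow us to neglect its tail. We prove that no Gaussian in the tail gains as much from its phase as it loses from its weight. This estimate and the choice of contours are where (I) or (II) is needed.

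In the third step (Section 4) we evaluate the leading integral. One saddle point dominates up to the radius $R_*$, where it merges with another and the Airy function appears.

Several ingredients are borrowed. The propagation of Gaussians by a Riccati equation is classical; see for instance \cite{CR}. The treatment of merging saddle points is due to Chester, Friedman and Ursell \cite{CFU}. For linear tunneling in a magnetic field, Sharpee, Dykman and Platzman \cite{SDP} found by WKB arguments that two branches of the wave function exchange dominance along a line issuing from a complex caustic. Vortices under a barrier are discussed by Ivlev \cite{I}.

\section{Gaussian Representation of Minimizers}
The aim of this section is Theorem \ref{mix}, which holds for all $\Lambda>1$ and $0<\Om<2$. We set
\[
b=\Om/2,\qquad\delta=(\Lambda^2-1)/4,\qquad k=1+2\delta,\qquad h=-1/\mu_\beta,\qquad\theta=0.99.
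\]

\begin{lem}\label{scalar}
For $\beta$ near $\beta^*$, each $u_{j\beta}(x)$ is a nonzero multiple of $U(\sqrt h\,x)$, where
\begin{gather}
(H+1)U=|U|^2U,\qquad H=-h^2\Delta+ih\Om\,y^\perp\cdot\nabla+V(y),\label{U}\\
U(-y)=U(y)=\overline{U(y_1,-y_2)},\label{sym}
\end{gather}
and $v(x):=U(hx)\to w(x)$ uniformly as $\beta\nearrow\beta^*$.
\end{lem}

\begin{proof}
Let $a=\frac{\beta^2-a_1a_2}{2\beta-a_1-a_2}$, which tends to $a^*$, and let $\mathcal E(u)$ be the one-component energy with coupling $a$. We have
\[
a(A+B)^2-a_1A^2-a_2B^2-2\beta AB=\frac{((\beta-a_1)A-(\beta-a_2)B)^2}{2\beta-a_1-a_2}\ge0 .
\]
With $n_j=\|u_{j\beta}\|_2^2$, this and the convexity of the square give $\min F\ge\sum_jn_j\mathcal E(u_{j\beta}/\sqrt{n_j})$. Hence $\mathcal E(u)\le\min F$ for some normalized $u$. For $\vartheta=\frac{\beta-a_2}{2\beta-a_1-a_2}$ we have $F(\sqrt\vartheta u,\sqrt{1-\vartheta}u)=\mathcal E(u)$, so this pair is the minimizer up to phases. Take $U(y)=\sqrt{ah}\,u(y/\sqrt h)$ with $u(0)>0$. Then \eqref{sys} gives \eqref{U} and \eqref{known} gives the limit. Both reflections in \eqref{sym} preserve $F$, so uniqueness gives \eqref{sym}.
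\end{proof}

\subsection{An invariant set of Gaussians}
For $y\in\C^2$ put $z=y_1+iy_2$ and $\tilde z=y_1-iy_2$. Dot products are bilinear. We identify a complex symmetric matrix $M$ with a triple $(p,q_+,q_-)$ by
\[
M[y]:=y\cdot My=pz\tilde z-q_+z^2-q_-\tilde z^2 .
\]
Then $\det M=p^2-4q_+q_-$ and $M^{-1}=(p,-q_+,-q_-)/\det M$. For a real triple, $\bar M=(p,q_-,q_+)$ and
\[
M=\begin{pmatrix}m_1&-im\\-im&m_2\end{pmatrix},\qquad m_{1}=p-q_+-q_-,\quad m_2=p+q_++q_-,\quad m=q_+-q_- .
\]
Let $G_M(y)=e^{-M[y]/2h}$. Direct differentiation shows that $e^{-tH/2h}G_N=c_N(t)G_{M(t)}$, where $M(0)=N$ and
\begin{equation}\label{ric}
p'=k-p^2-4q_+q_-,\qquad q_\pm'=\delta-2(p\mp b)q_\pm,\qquad c_N(t)=e^{-\int_0^tp}.
\end{equation}
Consequently
\begin{equation}\label{res}
(H+1)^{-1}G_N=\frac1{2h}\int_0^\infty e^{-t/2h}c_N(t)G_{M(t)}\,dt .
\end{equation}

Let $\cC$ be the set of real triples with
\begin{equation}\label{C1}
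m_1\ge\sqrt{1-b^2},\qquad q_\pm\ge0,\qquad m_2\le Km_1,
\end{equation}
where $K$ is a large constant. Under (I) or (II) we add the conditions
\begin{equation}\label{C2}
p\ge1,\qquad q_\pm\le\kappa p,\qquad pq_+\ge\delta/3,\qquad|m|\le bp/\sqrt{1-4\kappa^2}.
\end{equation}
Here $\kappa=(1+\sqrt\delta)\delta/(k-b^2)$ in (I) and $\kappa=(1+b)\delta/k$ in (II). For small $\delta$, respectively small $b$, we have
\[
\kappa<1/2,\qquad 4\kappa^2\le2\delta,\qquad\delta/\kappa\le k-b^2/(1-4\kappa^2).
\]
Put $\delta_1=\delta$ under (I) or (II), and $\delta_1=2+\delta/\sqrt{1-b^2}$ otherwise. The \emph{cost} of $M\in\cC$ is the bounded function
\[
T(M)=\max\Big\{\frac1{m_1},\frac{q_+}{\delta_1p},\frac{q_-}{\delta_1p}\Big\}.
\]

\begin{lem}\label{inv}
If $M_1,M_2,M_3\in\cC$, then $M_1+M_2+\bar M_3$ belongs to $\cC$ and has cost at most $\max_iT(M_i)$. The flow \eqref{ric} preserves $\cC$, and for some $c_0>0$,
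\begin{equation}\label{cost}
\frac1{m_1(M(t))}\le t+\frac1{m_1(N)},\qquad T(M(t))\le t+\max\Big\{\frac1{m_1(N)},\frac{T(N)}{(1+tm_1(N))^{c_0}}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows by addition. The set $\cC$ is closed and convex with nonempty interior. It is therefore enough to check each constraint at the points of $\cC$ where it is an equality. With $D=p^2+k-4q_+q_-$, we have
\begin{gather*}
m_1'=1-b^2+(b-m)^2-m_1^2,\qquad m_2'=\Lambda^2+2bm+m^2-m_2^2,\\
p(q_\pm/p)'=\delta-(D\mp2bp)q_\pm/p,\qquad p(m/p)'=2b(q_++q_-)-Dm/p,\\
(pq_+)'=p(\delta-3pq_+)+q_+(k+2bp-4q_+q_-).
\end{gather*}
The first two constraints in \eqref{C1} are clearly preserved. If $m_2=Km_1$, then $|m|\le m_2/2$ gives
\[
(\log(m_2/m_1))'\le\Lambda^2/m_2+1-(\tfrac34-\tfrac1K)m_2<0
\]
for large $K$. For \eqref{C2} we use, in order, the following facts:
\begin{itemize}
\item $p'\ge2\delta-4\kappa^2\ge0$ at $p=1$;
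\item $D-2bp\ge(1-4\kappa^2)p^2-2bp+k\ge\delta/\kappa$;
\item $4q_+q_-\le4\kappa\delta/3<k$ at $pq_+=\delta/3$;
\item $D\ge2\sqrt{1-4\kappa^2}\,p$ and $0\le q_++q_-\le p$.
\end{itemize}

The first bound in \eqref{cost} follows from $m_1'\ge-m_1^2$. It implies $e^{-\int_0^tp}\le(1+tm_1(N))^{-1}$. In general $D\ge m_1m_2\ge p^2/K$, and under \eqref{C2} we have $D-2bp\ge(1-4\kappa^2-b^2/k)p^2$. In either case $(q_\pm/p)'\le\delta_1-c_0p\,(q_\pm/p)$. Gronwall's inequality gives the second bound.
\end{proof}

\begin{thm}\label{mix}
For $\beta$ near $\beta^*$ there is a positive measure $\sP$ on $\cC$ such that
\begin{equation}\label{rep}
U=\int G_M\,d\sP(M),\qquad\int e^{\theta T(M)/2h}\,d\sP(M)\le C,
\end{equation}
with $C$ independent of $\beta$.
\end{thm}

\subsection{Proof of Theorem \ref{mix}}
\emph{Step 1. A solution made of Gaussians.} Give $\mathcal H$ the norm $\|W\|^2=\langle W,(H+1)W\rangle$. Let $\mathcal K$ be the closed convex cone generated by the $G_M$, $M\in\cC$. By Lemma \ref{inv} and \eqref{res}, the continuous map $\mathcal N(W)=(H+1)^{-1}|W|^2W$ preserves $\mathcal K$.

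Since $\mathcal H$ embeds compactly in $L^4$, some $W$ maximizes $\|W\|_4$ on $\mathcal K\cap\{\|W\|\le1\}$. For $W_1=\mathcal N(W)/\|\mathcal N(W)\|$, convexity gives
\[
\|W_1\|_4^4\ge\|W\|_4^4+2\|\mathcal N(W)\|\,\|W_1-W\|^2 .
\]
Thus $W_1=W$, and $\tilde U=W/\|W\|_4^2$ solves \eqref{U}. Testing with $M=(1/h,\delta h,\delta h)$ gives $\|\tilde U\|^2\le Ch^2$.

Let $\tilde v(x)=\tilde U(hx)$. Since $V\ge b^2|x|^2$, the diamagnetic inequality bounds $|\tilde v|$ in $H^1$, and Kato's inequality gives $|\tilde v|\le(1-\Delta)^{-1}|\tilde v|^3$. Hence $1\le\|\tilde v\|_\infty\le C$.

We have $\int G_M\overline{G_{M'}}=2\pi h\det(M+\bar M')^{-1/2}\ge2\pi h/(p+p')$. So every positive measure on $\cC$ satisfies
\begin{equation}\label{tight}
\sP\{m_1\le L\}^2\le CLh^{-1}\Big\|\int G_M\,d\sP\Big\|_2^2 .
\end{equation}
Approximate $\tilde U$ by finite sums and take a vague limit $\sP$ of the corresponding measures. By \eqref{tight} and $|G_M(y)|\le e^{-m_1|y|^2/2h}$, we get $\tilde U(y)=\int G_M(y)d\sP$ for $y\ne0$. Monotone convergence along the $y_1$-axis gives $\sP(\cC)=\tilde U(0)=\|\tilde U\|_\infty$.

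\emph{Step 2. The weighted bound.} Let $f=e^{\theta T/2h}$, and let $\sP$ represent $\tilde U$. Apply \eqref{res} with $N=M_1+M_2+\bar M_3$ and integrate against $\sP^{\otimes3}$. Since $\tilde U=\mathcal N(\tilde U)$, this produces another representing measure $\sP'$, with
\[
\int f\,d\sP'\le\int I(N)\,d\sP^{\otimes3},\qquad I(N)=\frac1{2h}\int_0^\infty e^{-t/2h}f(M(t))\,dt .
\]
Fix $\eta>0$ and note that $f(N)\le\sum_if(M_i)$. By \eqref{cost}, $I(N)\le f(N)/(1-\theta)$. If $m_1(N)\le\eta/h$, then $m_1(M_i)\le\eta/h$ for each $i$. By \eqref{tight}, these triples contribute at most $C\eta\int f\,d\sP$. If $m_1(N)>\eta/h$, then \eqref{cost} gives
\[
I(N)\le e^{1/(2\eta)}\int_0^\infty e^{-(1-\theta)s/2}f(N)^{(1+\eta s)^{-c_0}}ds\le\eta f(N)+C_\eta,
\]
because the integral is $o(f(N))$ as $f(N)\to\infty$. For small $\eta$ we obtain $\int f\,d\sP'\le\frac12\int f\,d\sP+C$. As $f$ is bounded for fixed $h$, finitely many iterations give \eqref{rep} for $\tilde U$.

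\emph{Step 3. Identification.} The bound just proved yields
\[
|\tilde v(x)|\le Ce^{-\sqrt\theta|x|},\qquad\Big|\tilde v(x)-\int e^{-hp|x|^2/2}d\sP\Big|\le C\int\frac{q_++q_-}p\,d\sP\le Ch .
\]
By elliptic estimates, $\tilde v$ converges uniformly along subsequences. Each limit is a nonzero, nonnegative, radial, decaying solution of $-\Delta v+v=v^3$. Hence $\tilde v\to w$.

Suppose that $v\ne\tilde v$ along a sequence, and let $\xi=(v-\tilde v)/\|v-\tilde v\|_\infty$. Kato's inequality gives $|\xi|\le C(1-\Delta)^{-1}w^2+o(1)$. So a subsequence converges to a nonzero, exponentially decaying $\xi_0$ with
\[
(-\Delta+1-3w^2)\re\xi_0=0,\qquad(-\Delta+1-w^2)\im\xi_0=0 .
\]
These kernels are spanned by $\partial_1w,\partial_2w$ and by $w$, respectively \cite{K,W}. Both $v$ and $\tilde v$ satisfy \eqref{sym}, so $\re\xi_0$ is even and $\im\xi_0$ is odd in $x_2$. Thus $\xi_0=0$, a contradiction.\qed

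\section{Saddle Points of the Phase}
In this section we write $U$ as an average of Laplace integrals and prove Theorem \ref{saddle} on their contours.

A \emph{source} is a pair $(N,T)$ with $N=M_1+M_2+\bar M_3$, $T=\sum_iT(M_i)$ and $M_i\in\cC$. From now on $p,q_\pm,m_1,m_2$ refer to $N$. The Cauchy--Schwarz inequality and the definition of the cost give
\begin{equation}\label{src}
m_1\ge9/T,\quad q_\pm\le\delta_1Tp;\qquad\hbox{under \eqref{C2}:}\quad p\ge3,\quad\frac{4\delta}{3p}\le q_+\le\delta T(p-2).
\end{equation}
Let $\Pi$ be the image of $\sP^{\otimes3}$ on the sources, so that $|U|^2U=\int G_N\,d\Pi$. Then
\begin{equation}\label{Pi}
\int e^{\theta T/2h}d\Pi\le C,\qquad\int\frac{d\Pi}{hp}\ge c>0 .
\end{equation}
The second bound holds because $\det N\ge p^2/K$ and $2\pi h^{-1}\int(\det N)^{-1/2}d\Pi=\int|v|^2v\to\int w^3$.

The flow \eqref{ric} has the stationary point $M_\infty$ given by
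\[
p_\infty^2=b^2+\tfrac14\big(\sqrt{1-b^2}+\sqrt{\Lambda^2-b^2}\big)^2,\qquad q_{\pm\infty}=\frac{\delta}{2(p_\infty\mp b)},\qquad p_\infty>0 .
\]
Put $\Phi_N(t,y)=t+(M(t)-M_\infty)[y]$. By \eqref{res},
\begin{equation}\label{lap}
e^{M_\infty[y]/2h}U(y)=\int d\Pi\ \frac1{2h}\int_0^\infty c_N(t)e^{-\Phi_N(t,y)/2h}dt .
\end{equation}
For real $y$ and $t>0$, \eqref{cost} gives
\begin{equation}\label{real}
\re\Phi_N\ge t+\frac{|y|^2}{t+1/m_1}-C|y|^2 .
\end{equation}

Define $By=M_\infty y+iby^\perp$ and $\Gamma(t)=\int_0^te^{-sB}e^{-sB^{\mathsf T}}ds$. The difference $P=M(t)-M_\infty$ solves $P'=-B^{\mathsf T}P-PB-P^2$. Hence, whenever $E=(N-M_\infty)^{-1}$ exists,
\begin{equation}\label{PhiN}
\Phi_N=t+(\Gamma+E)^{-1}[e^{-tB}y],\qquad c_N=e^{-p_\infty t}\Big(\frac{\det E}{\det(\Gamma+E)}\Big)^{1/2}.
\end{equation}
The limit $E=0$ corresponds to the Green function with pole at the origin. Its phase is
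\begin{equation}\label{Phi}
\Phi(t,y)=t+\Gamma(t)^{-1}[e^{-tB}y].
\end{equation}
Let $\xi=\Gamma^{-1}e^{-tB}y$ and $\hat E=E-E(\Gamma+E)^{-1}E$. The resolvent identity and $(e^{tB}\Gamma e^{tB^{\mathsf T}})'=e^{tB}e^{tB^{\mathsf T}}$ give
\begin{equation}\label{diff}
\Phi_N-\Phi=-\hat E[\xi],\qquad\xi\cdot\xi=1-\Phi_t .
\end{equation}

Below, a \emph{path} is a compactly supported deformation of the real contour of integration. The deformation is made in a region where the matrices inverted in the phase have uniformly bounded inverses. A \emph{pass} of a holomorphic function $f$ at a critical point $t^0$ is a path on which $\re f$ is minimal only at $t^0$, and which enters and leaves $t^0$ through different sectors of $\{\re f>\re f(t^0)\}$.

We call $y\in\R^2\setminus\{0\}$ \emph{admissible} if $\Phi(\cdot,y)$ has a pass $\cP$ at a point $t^0$ and, with $\varphi=\re\Phi(t^0,y)$, there are a disc $\cV\ni t^0$ and constants $c,T_0>0$ such that:
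\begin{itemize}
\item[(A)] If $T\le T_0$, then $|\Phi_N-\Phi|\le T/2$ and $\Phi_N-\Phi=(\Phi_t-1)/p+O(T^2)$ on $\cV$, while $\re\Phi_N\ge\varphi+c$ on $\cP\setminus\cV$.
\item[(B)] If $T>T_0$, then $\re\Phi_N+\theta T\ge\varphi+c$ on one of finitely many fixed paths.
\end{itemize}

\begin{thm}\label{saddle}
Assume {\rm(I)} or {\rm(II)}, with suitable thresholds. There is $y_*\in(0,\infty)^2$ such that every $y\in[0,\infty)^2$ with $0<|y|\le|y_*|$ is admissible. Its critical point is nondegenerate if $y\ne y_*$.

At the critical point $t_*$ of $y_*$ we have $\Phi_{tt}=0\ne\Phi_{ttt}$. Write $t=t_*+\varkappa s$, where $\varkappa^3\Phi_{ttt}=-4$ and the pass uses the sectors around $\arg s=\pm\pi/3$. Then $\ell(\eta)=\frac\varkappa2\nabla_y\Phi_t(t_*,y_*)\cdot\eta$ is an orientation preserving isomorphism from $\R^2$ to $\C$, and $y_*\cdot\ell^{-1}(-1)>0$.
\end{thm}

Small points $y$ need no restriction on the parameters.

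\begin{lem}\label{small}
There is $r_0>0$, depending only on upper bounds for $\Lambda$ and $\delta_1$, such that every $y$ with $0<r=|y|\le r_0$ is admissible with a nondegenerate critical point. One can take $\cV=\{|t-r|<r/4\}$, and {\rm(A)}, {\rm(B)} hold uniformly with $cr$, $T_0r$, $O(T^2/r)$ in place of $c$, $T_0$, $O(T^2)$.
\end{lem}

\begin{proof}
Since $\Gamma(t)=tI+O(t^2)$, we have $\Phi(rs,y)/r=s+1/s+O(r)$ for $|s-1|\le\frac12$. Together with \eqref{real}, which also holds for $\Phi$ with $1/m_1=0$, this gives a pass that is real outside $\cV$, with $\varphi=2r+O(r^2)$. If $T\le T_0r$, then \eqref{src} gives $\hat E=I/p+O(T^2/r)$ on $\cV$, where $\xi=O(1)$ and $|\xi\cdot\xi|\le2$. So (A) follows from \eqref{diff} and \eqref{real} for small $T_0$. Finally, \eqref{real} gives $\re\Phi_N\ge2r-T/9-Cr^2$ for $t>0$, which proves (B) for small $r_0$.
\end{proof}

\subsection{Analysis of a limiting phase}
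Let $0<\nu<1$ and $\chi_0$ be as in \eqref{nu}, and define
\begin{gather*}
g(\sigma,\chi)=\sigma+e^{-\sigma}+\frac\chi\nu e^{-\nu\sigma},\qquad\chi_*=\chi_0e^{i\pi\nu},\qquad\sigma_*=\log\frac{1-\nu}\nu+i\pi,\\
\mathcal D=\{\im\chi\ge0,\ |\chi|\le\chi_0\}\cup\{0\le\arg\chi<\pi\nu\},\qquad X_0=\chi_0^{1/(1-\nu)} .
\end{gather*}
Note that $1\le(1-\nu)X_0\le e$. At $(\sigma_*,\chi_*)$ we have
\begin{equation}\label{cubic}
g_\sigma=g_{\sigma\sigma}=0,\qquad g_{\sigma\sigma\sigma}=\nu,\qquad\chi_*g_{\sigma\chi}=-1/(1-\nu).
\end{equation}

\begin{lem}\label{model}
For $\chi\in\mathcal D$, the function $g(\cdot,\chi)$ has a pass from $-\infty$ to $+\infty$ at a point $\sigma(\chi)$. This point is nondegenerate if $\chi\ne\chi_*$. For $\chi=\chi_*$ it is $\sigma_*$, and the pass uses the directions $\arg(\sigma-\sigma_*)=0,-2\pi/3$. For $0<\lambda\le1$, the level $\phi(\chi)=\re g(\sigma(\chi),\chi)$ satisfies
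\begin{equation}\label{level}
\phi(\chi)-\phi(\lambda\chi)\le\frac{X_0}\nu\log\frac1\lambda;\qquad\phi(\chi)-\phi(\lambda\chi)\le\frac{X_0}\nu(1-\lambda)\ \hbox{ if }|\chi|\le\chi_0 .
\end{equation}
\end{lem}

\begin{proof}
Critical points solve $\chi=\psi(\sigma):=e^{\nu\sigma}-e^{-(1-\nu)\sigma}$. The function $\psi$ tends to infinity at both ends of the strip $|\im\sigma|<\pi$. It maps the edges onto the rays $e^{\pm i\pi\nu}[\chi_0,\infty)$, and its only zero in the strip is the simple zero $\sigma=0$. By the argument principle, every $\chi$ off these rays has exactly one preimage $\sigma(\chi)$ in the strip, and it is simple. Since $\psi$ increases from $-\infty$ to $+\infty$ on $\R$, the numbers $\im\sigma(\chi)$ and $\im\chi$ have the same sign. Put $\sigma(\chi_*)=\sigma_*$. The quadratic expansion of $\psi$ at $\sigma_*$ shows that $\sigma(\lambda\chi_*)\to\sigma_*$ as $\lambda\nearrow1$.

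For real $\chi$ the real axis is a pass. Otherwise we choose a closed strip $\Sigma$ in which $\re g$ has no relative local maximum. Write $x=\re\sigma$. If $|\chi|\le\chi_0$, take $\Sigma=\{|\im\sigma|\le\pi\}$. On its edges
\[
\re g_\sigma\ge1+e^{-x}-\chi_0e^{-\nu x}\ge0,
\]
with at most one zero, so $\re g$ is strictly increasing there. If $0<\arg\chi<\pi\nu$, take $\Sigma=\{0\le\im\sigma\le\pi\}$. The inward derivatives of $\re g$ on its edges are $e^{-\nu x}\im\chi>0$ and $-e^{-\nu x}\im(\chi e^{-i\pi\nu})>0$.

It follows that every component of $O=\{\sigma\in\Sigma:\re g>\phi(\chi)\}$ is unbounded. For large $|x|$ the vertical sections of $O$ are intervals meeting the real axis. Indeed, $\re g\to\infty$ as $x\to+\infty$, and $e^x\re g\to\cos(\im\sigma)$ in $C^1$ as $x\to-\infty$. So every component contains one of the two ends of the real axis.

Two ascending sectors at $\sigma(\chi)$ meet $\Sigma$; for $\chi_*$ they are the stated ones, by \eqref{cubic}. They belong to different components of $O$. Otherwise a closed curve on which $\re g\ge\phi(\chi)$ would enclose a descending sector, contrary to the minimum principle. Joining them to the two ends gives the pass.

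Let $X(\chi)=1-e^{-\sigma(\chi)}=\chi e^{-\nu\sigma(\chi)}$. Then
\[
\lambda\partial_\lambda\phi(\lambda\chi)=\nu^{-1}\re X(\lambda\chi),\qquad|\chi|=|X|^{1-\nu}\big(|X|/|1-X|\big)^\nu .
\]
The quotient $|X|/|1-X|$ is at least $1$ if $\re X\ge\frac12$, and at least $\re X$ if $0<\re X<\frac12$. Thus $\re X\le\max\{|\chi|,|\chi|^{1/(1-\nu)}\}$. For $|\chi|\le\chi_0$ this gives $\re X(\lambda\chi)\le\lambda X_0$.

If $0<\arg\chi<\pi\nu$, write $\sigma(\chi)=x+i(\pi-\vartheta)$ with $0<\vartheta<\pi$. The inequality $\im(\chi e^{-i\pi\nu})<0$ reads $e^{-x}\sin(1-\nu)\vartheta<\sin\nu\vartheta$. For $\vartheta<\pi/2$ it yields
\[
\re X=1+e^{-x}\cos\vartheta\le1+\frac{\nu\vartheta\cos\vartheta}{(1-\nu)\sin\vartheta}\le\frac1{1-\nu}\le X_0 .
\]
For $\vartheta\ge\pi/2$, and for $\chi>0$, we have $\re X\le1$. Integration in $\lambda$ proves \eqref{level}.
\end{proof}

\subsection{Limiting behavior of the phases}
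We now take a sequence of parameters with $\delta\to0$ and $b$ fixed in (I), or with $b\to0$ and $\Lambda$ fixed in (II). Sequence indices are omitted. Define
\begin{equation}\label{chi}
\begin{aligned}
&\hbox{(I)}\quad&&\omega=1,\quad&&\chi(y)=\frac{2\delta}{b(1+b)}\,z^2(2|y|)^{-2\nu},\\
&\hbox{(II)}&&\omega=\Lambda,&&\chi(y)=4(y_1+ib'y_2)^2(2\Lambda y_2)^{-2\nu},\qquad b'=\frac{\Om\Lambda}{\Lambda^2-1}.
\end{aligned}
\end{equation}
In both cases $y\mapsto\chi(y)$ is an orientation preserving diffeomorphism from $(0,\infty)^2$ onto the upper half-plane. In (II) we set $\chi(y)=\infty$ if $y_2=0$.

Consider points $y\in[0,\infty)^2$ with $|y|\ge r_0$, and with $|y|\le C\delta^{-1/\Om}$ in (I) or $|y|\le Cb^{-1/(1-\nu)}$ in (II). Along a subsequence one of the following cases occurs.
\begin{itemize}
\item[(a)] $y$ converges. Put $t_y=0$.
\item[(b)] $|y|\to\infty$ and $\chi(y)\to\chi\in\C$. Put $t_y=\log(2|y|)$ in (I) and $t_y=\nu\log(2\Lambda y_2)$ in (II).
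\item[(c)] $|y|\to\infty$ and $\chi(y)\to\infty$, which is possible only in (II). Put $t_y=\log(2y_1)$.
\end{itemize}

\begin{lem}\label{limit}
For any sequence of sources there is a subsequence along which $T$ converges and $\Phi_N(t_y+s,y)-t_y\to f_N(s)$, where
\[
f_N(s)=\begin{cases}s+y_1^2(\coth(s+\tau_1)-1)+\omega y_2^2(\coth\omega(s+\tau_2)-1)&\hbox{in (a)},\\
-\tau_2+\frac1{2\omega}g(2\omega(s+\tau_2),\lambda\chi)&\hbox{in (b)},\\
s+\frac12e^{-2(s+\tau_1)}&\hbox{in (c)},\end{cases}
\]
with $0\le\tau_2\le\tau_1\le0.116\,T$ and $0<\lambda\le1$. The convergence is locally uniform near $(0,\infty)$ in (a), and in $\C$ otherwise. The corresponding limit $f$ for $\Phi$ has $\tau_1=\tau_2=0$ and $\lambda=1$. Moreover:
\begin{enumerate}
\item In case (b), suppose $\chi\in\mathcal D$, with $|\chi|\le\chi_0$ in {\rm(I)}. Then
\begin{equation}\label{key}
\tau_2+\frac{\phi(\chi)-\phi(\lambda\chi)}{2\omega}\le0.94\,T .
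\end{equation}
\item In cases (b) and (c) there is $L$ such that $\re\Phi_N(t_y+s,y)-t_y\ge|s|/2$ for all sources and all real $s>-t_y$ with $|s|\ge L$. The same holds for $\Phi$.
\item For small $T$, $\Phi_N-\Phi=(\Phi_t-1)/p+O(T^2)$, locally uniformly in $s$ and uniformly along the sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_-<\omega_+$ be the eigenvalues of $B$ and $e_\pm$ its eigenvectors. Write $y=y_-e_-+y_+e_+$ and $W_t=(\Gamma(t)+E)^{-1}$. Since $\omega_-+\omega_+=2p_\infty$,
\begin{equation}\label{three}
\Phi_N-t=e^{-2\omega_-t}y_-^2W_t[e_-]+2e^{-2p_\infty t}y_-y_+\,e_-\cdot W_te_++e^{-2\omega_+t}y_+^2W_t[e_+].
\end{equation}
Also $\Gamma(\infty)=(M_\infty+\bar M_\infty)^{-1}$, since this matrix solves $B\Gamma+\Gamma B^{\mathsf T}=I$. We allow $p\to\infty$, in which case $\tau_1=\tau_2=0$ and $\lambda=1$. We shall use $\artanh x\le1.04x$ for $0\le x\le\frac13$.

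\emph{Range} (I). In the coordinates $(z,\tilde z)$,
\[
B=\begin{pmatrix}p_\infty-b&-2q_{-\infty}\\-2q_{+\infty}&p_\infty+b\end{pmatrix},\quad e_-=\Big(1,\frac\delta{2b(1-b)}+O(\delta^2)\Big),\quad e_+=(O(\delta),1).
\]
Thus $\omega_\pm=1\pm b+O(\delta)$, $y_-=z+O(\delta|y|)$ and $y_+=\tilde z+O(\delta|y|)$. Duhamel's formula gives $e^{-tB}e^{-tB^{\mathsf T}}=e^{-2t}I+O(\delta e^{-c\re t})$ for $\re t\ge0$ and bounded $\im t$. Since $q_\pm=O(\delta p)$, for $t>0$ we get $W_t=\varrho_t(I+O(\delta))$ with $\varrho_t\ge c$. Hence
\[
\Phi_N-t=\varrho_t|y|^2e^{-2p_\infty t}\big(1+O(\delta e^{(\omega_+-\omega_-)t})\big).
\]
As $\delta e^{(\omega_+-\omega_-)t_y}\le C$, this proves assertion 2.

Let $\tau_1=\tau_2=\tau$ be the limit of $\artanh(1/p)$, so that $\tau\le1.04T/9$. Case (a) follows from \eqref{PhiN}. For case (b) put $\gamma=e^{-2\tau}$ and $\hat q=\lim q_+/\delta$. Invert $\Gamma(\infty)+E$ to first order in $\delta$, using the formula for the inverse of a triple. This gives $2e_-\cdot W_\infty e_+\to2\gamma$ and
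\[
\frac{W_\infty[e_-]}\delta\to\frac\gamma{b(1-b)}-\frac{\gamma^2}{1-b^2}-(1-\gamma)^2\Big(\hat q-\frac1{2(1-b)}\Big)=:\frac{\lambda\gamma^{\nu}}{b(1-b^2)} .
\]
Since $\delta t_y\to0$, \eqref{three} now gives the stated limit. With $j(s)=e^{-2bs}\sinh^2s$, the definition of $\lambda$ can be rewritten as
\[
1-\lambda=4b(1-b^2)\Big(\hat q\,j(\tau)-\int_0^\tau j\Big),\qquad j(\tau)=\frac{\gamma^b}{p^2-1}.
\]
The function $j$ increases, and $\hat q\ge4/(3p)\ge\tau$ by \eqref{src}. Hence $\lambda\le1$. By \eqref{C2}, $\hat q\le p/(1-b^2)$. Also $b\gamma^b\le\gamma$, because $\gamma\ge\frac12$. Hence $1-\lambda\le4p/(p+1)^2\le\frac34$.

Next, $b(1+b)X_0=(1+b)(1-b)^{-(1-b)/b}\le3.05$. Indeed, its logarithm is at most $1+\log(1+b)-b/2-b^2/6$, which is maximal at $b=\frac12$. Moreover $(p-2)/(p^2-1)\le0.134$. By \eqref{level} and \eqref{src}, the left side of \eqref{key} is at most
\[
\tau+2b(1+b)X_0\,\frac{T(p-2)}{p^2-1}\le(0.116+0.818)\,T .
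\]

For assertion 3, \eqref{src} gives $\hat E=(1/p+O(T^2),O(\delta T^2),O(\delta T^2))$. Since $\xi\cdot\xi=O(1)$ and $\delta|\xi|^2\le C\delta|y|^{2b}\le C$, the claim follows from \eqref{diff}.

\emph{Range} (II). In Cartesian coordinates,
\[
B=\begin{pmatrix}1&-2ib\Lambda/(\Lambda+1)\\2ib/(\Lambda+1)&\Lambda\end{pmatrix}+O(b^2).
\]
Thus $\omega_-=1+O(b^2)$, $\omega_+=\Lambda+O(b^2)$, $e_-=(1,O(b))$ and $e_+=(O(b),1)$. Also $y_-=y_1+ib'y_2+O(b^2|y|)$ and $y_+=y_2+O(b|y|)$. By \eqref{C1}, \eqref{C2} and \eqref{src}, the off-diagonal entry of $N$ is $O(bp)$, and in the limit
\[
m_1\ge3,\qquad m_2\le\Lambda^2m_1,\qquad m_2^2-m_1^2=4p(q_++q_-)\ge\tfrac43(\Lambda^2-1).
\]
Define $\tau_1,\tau_2$ by $\coth\tau_1=m_1$ and $\Lambda\coth\Lambda\tau_2=m_2$. Then $\tau_2\le\tau_1$, because $\Lambda^2\coth^2\Lambda t-\coth^2t\le\Lambda^2-1$.

Case (a) follows from \eqref{PhiN}. Further, $W_\infty\to\operatorname{diag}(2e^{-2\tau_1},2\Lambda e^{-2\Lambda\tau_2})$. Since $b^2t_y\to0$, the vector $e^{-t_yB}y$ tends to $(\frac12\sqrt\chi,\frac1{2\Lambda})$ in (b) and to $(\frac12,0)$ in (c). This gives the stated limits, with $\lambda=e^{-2(\tau_1-\tau_2)}$.

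Let $x=1/m_1\le\min\{\frac13,\frac T9\}$. Then $\tau_1=\artanh x$ and $\tau_2\ge\nu\artanh(\nu x)$. Differentiation in $\nu$ gives $\tau_1-\tau_2\le2.17(1-\nu)x$. By \eqref{level}, the left side of \eqref{key} is at most
\[
\tau_2+X_0(\tau_1-\tau_2)\le(1.04+2.17e)x\le0.78\,T .
\]
Assertion 3 follows as before, now with $\xi=O(1)$.

It remains to prove assertion 2. For $t>0$ we have $W_t=\varrho_t(D_t+o(1))$, where $\varrho_t\ge c$ and $D_t$ ranges in a compact set of positive diagonal matrices. For $t\le t_y$ put $A_1=y_1e^{-t}$ and $A_2=y_2^\nu e^{-t}$, so that $A_1+A_2\asymp e^{t_y-t}$. Since $by_2\le Cy_2^\nu$, the vector $e^{-tB}y$ is a real vector of length $\asymp A_1+A_2^\Lambda$ plus an error $O(bA_1+A_2)$. For $t\le t_y-L$ with $L$ large, the error is relatively small. Hence $\re\Phi_N-t\ge ce^{t_y-t}$ there. For $t\ge t_y$ we have $|\Phi_N-t|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{saddle}}
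\emph{Step 1. The point $y_*$.} Up to a constant diagonal scaling, $y$ is a fixed smooth function of $\chi$ in the upper half-plane. Moreover $\Phi-t$ is holomorphic in $t$ and quadratic in $y$. Hence the convergence
\[
2\omega\big(\Phi(t_y+\sigma/2\omega,y)-t_y\big)\to g(\sigma,\chi)
\]
holds with all derivatives near $(\sigma_*,\chi_*)$. By \eqref{cubic} and the implicit function theorem, the equations $\Phi_t=\Phi_{tt}=0$ have a solution $(t_*,y_*)$ with $y_*$ real, whose coordinates $(\sigma,\chi)$ tend to $(\sigma_*,\chi_*)$. In particular,
\begin{equation}\label{star}
\chi(y_*)\to\chi_* .
\end{equation}

Choose the root $\varkappa$ with $\arg\varkappa\to-\pi/3$, in agreement with the directions in Lemma \ref{model}. By \eqref{cubic}, in the coordinate $\chi$ the map $\ell$ tends to a positive multiple of $e^{2\pi i/3}d\chi/\chi_*$. It therefore preserves orientation, and $\ell^{-1}(-1)$ has the limiting direction $e^{i\pi/3}\chi_*$. The function $|y|/|y_*|$ converges in $C^1$ to
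\[
|\chi/\chi_*|^{1/\Om}\ \hbox{ in (I)},\qquad(\im\sqrt\chi/\im\sqrt{\chi_*})^{1/(1-\nu)}\ \hbox{ in (II)}.
\]
Both have positive derivative in that direction, since $\cos\frac\pi3>0$ and $\sin(\frac\pi3+\frac{\pi\nu}2)>0$. Thus $y_*\cdot\ell^{-1}(-1)>0$.

\emph{Step 2. The pass.} Suppose that the theorem fails along a sequence of parameters, at points $y$ with $|y|\le|y_*|$. By Lemma \ref{small}, $|y|\ge r_0$, so we may assume (a), (b) or (c). In case (b) we have $|\chi|\le\chi_0$ in (I) and $\im\sqrt\chi\le\im\sqrt{\chi_*}$ in (II). Either inequality implies $\chi\in\mathcal D$.

The limit $f$ has a pass. In (a) and (c) it is the real contour, by strict convexity, and in (b) it is given by Lemma \ref{model}. Its ends are controlled along the sequence by \eqref{real} in (a), and by Lemma \ref{limit}(2) otherwise. If the critical point of $f$ is nondegenerate, or if $y=y_*$, a small change near that point gives a pass for $\Phi$.

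There remains the case $\chi=\chi_*$ with $y\ne y_*$. Let $d=|\ell(y-y_*)|\to0$. Along a subsequence $\ell(y-y_*)/d\to\zeta$, and $\zeta\ne-1$ by Step 1, because $|y|\le|y_*|$. Uniformly along the sequence,
\[
-\tfrac12\big(\Phi(t_*+\varkappa s,y)-\Phi(t_*,y)\big)=\tfrac13s^3-\ell(y-y_*)s+O(|s|^4+d|s|^2+d^2|s|).
\]
After replacing $s$ by $\sqrt d\,s$ and dividing by $d^{3/2}$, this tends to $s^3/3-\zeta s$. On the line $s=\sqrt\zeta+i\eta$, the real part of this cubic is a constant minus $\eta^2\re\sqrt\zeta$, and $\re\sqrt\zeta>0$. Join a long segment of this line to the rays $\arg s=\pm\pi/3$ by circular arcs. On the arcs the real part is very negative. Further out on the rays, the cubic term dominates the other terms up to a fixed distance from $t_*$. There we join the pass of $f$. We obtain a pass of $\Phi$ at a nondegenerate point.

\emph{Step 3. Conditions} (A) \emph{and} (B). In all cases $\varphi-t_y$ tends to the level $\varphi_0$ of the pass of $f$. Take a small disc $\cV$ of fixed radius on which $|\Phi_t|\le1$. Since $1/p\le T/9$, Lemma \ref{limit}(3) and the bounds on the ends give (A), with $c$ and $T_0$ fixed along the sequence.

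Consider a limit $(f_N,T)$ with $T\ge T_0$. There is a path on which $\re f_N\ge\varphi_0-0.94T$. In (b) this follows from \eqref{key} and Lemma \ref{model}, applied to $\lambda\chi\in\mathcal D$. In (a) and (c) the real contour works, because $f_N(s)\ge f(s+\tau_1)-\tau_1$. On this path
\[
\re f_N+\theta T\ge\varphi_0+0.05\,T_0 .
\]
The ends are again controlled by Lemma \ref{limit}(2) or \eqref{real}. In (a), near $t=0$, the convergence is uniform if $m_1$ stays bounded, and \eqref{real} applies if $m_1\to\infty$. The possible limits form a compact family, so finitely many paths give (B) far along the sequence. Thus $y$ has the asserted properties, a contradiction.\qed

\section{Location of Vortices}
In this section $\Lambda$ and $\Om$ are fixed and $h\to0$. We first reduce \eqref{lap} to a single local integral.

\begin{lem}\label{local}
Let $y^0$ be admissible. For $y\in\C^2$ near $y^0$, the function $U$ is holomorphic and
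\begin{equation}\label{loc}
e^{M_\infty[y]/2h}U(y)=\int_{\cP\cap\cV}A_h(t,y)e^{-\Phi(t,y)/2h}dt+O\big(h^{-1}e^{-(\varphi+c/2)/2h}\big).
\end{equation}
Here $A_h$ is holomorphic and uniformly bounded, and $\liminf_{h\to0}|A_h(t^0,y^0)|>0$.
\end{lem}

\begin{proof}
Since $|M|\le Cm_1(M)$ on $\cC$, formula \eqref{rep} extends $U$ holomorphically near $y^0$. For the same reason, on all the paths,
\[
|\Phi_N(t,y)-\Phi_N(t,y^0)|\le C|y-y^0|\big(1+|\re\Phi_N(t,y^0)|\big).
\]
So the lower bounds in (A) and (B) persist near $y^0$ with $c/2$. By \eqref{diff}, we also have $|\Phi_N-\Phi|\le2T/3$ on $\cV$ for $T\le T_0$.

Deform each $t$-integral in \eqref{lap} to its path. By \eqref{Pi}, and by \eqref{real} for large $t$, we obtain \eqref{loc} with $A_h=(2h)^{-1}\int_{T\le T_0}c_Ne^{-(\Phi_N-\Phi)/2h}d\Pi$. By \eqref{PhiN},
\[
A_h=\frac{e^{-p_\infty t}}{2\sqrt{\det\Gamma(t)}}\int_{T\le T_0}\frac{1+O(T)}{hp}\,e^{-(\Phi_N-\Phi)/2h}d\Pi .
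\]
The integrand is bounded by $C(T/h)e^{T/3h}$. By \eqref{Pi}, the integral is bounded and the sources with $T>h^{2/3}$ contribute $o(1)$. At $(t^0,y^0)$ we have $\Phi_N-\Phi=-1/p+O(T^2)$. The integral there equals $\int(hp)^{-1}e^{1/(2hp)}d\Pi+o(1)$, which stays away from zero by \eqref{Pi}.
\end{proof}

\begin{lem}\label{lower}
For all $\Lambda>1$ and $0<\Om<2$, the function $U$ has no zero in $\{|y|\le r_0\}$ when $h$ is small.
\end{lem}

\begin{proof}
Suppose $U(y)=0$ with $r=|y|\le r_0$ along a sequence $h\to0$. Lemma \ref{scalar} gives $r/h\to\infty$. Repeat the preceding proof with the uniform constants of Lemma \ref{small}. The factor $1+O(T)$ becomes $1+O(T/r)$, and we split the sources at $T=h(r/h)^{1/3}$. It follows that $rA_h$ is bounded, and is bounded away from zero at the critical point. The remainder is $O((r/h)e^{-(\varphi+cr)/2h})$. Laplace's method in the variable $t/r$, with large parameter $r/h$, shows that the local integral has modulus at least $c(h/r)^{1/2}e^{-\varphi/2h}$. This is a contradiction.
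\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $y^0\ne y_*$ be a point of the closed quadrant with $0<|y^0|\le|y_*|$. By Theorem \ref{saddle}, Lemma \ref{local} and Laplace's method, a fixed neighborhood of $y^0$ contains no zero of $U$ for small $h$. Combine this with Lemma \ref{lower} and compactness. For any neighborhood $\mathcal W$ of $y_*$ there is then $R_1>|y_*|$ such that all zeros in the closed quadrant with $|y|\le R_1$ lie in $\mathcal W$.

Near $(t_*,y_*)$ we apply the theorem of Chester, Friedman and Ursell \cite{CFU}; see also \cite[Chapter 9]{O}. It provides a holomorphic change of variable $t\mapsto s$ with
\[
-\tfrac12\Phi=S(y)+\tfrac13s^3-\zeta(y)s,\qquad\zeta(y_*)=0,\quad d\zeta(y_*)=\ell,
\]
where $S$ and $\zeta$ are holomorphic. Put $Z=h^{-2/3}\zeta$ and $\env(Z)=(1+|Z|)^{-1/4}e^{-\frac23\re Z^{3/2}}$, with $|\arg Z|\le\pi$. For a bounded holomorphic amplitude $A$, small $\zeta$, and a local contour joining the sectors around $\arg s=\pm\pi/3$, the theorem gives
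\[
\int Ae^{(s^3/3-\zeta s)/h}ds=\pm2\pi ih^{1/3}\big[A_0\Ai(Z)-h^{1/3}A_1\Ai'(Z)+O(h\env(Z))\big].
\]
Here $A_0+A_1s$ interpolates $A$ at $s=\pm\sqrt\zeta$, and the error depends on $A$ only through its supremum. The classical asymptotics of $\Ai$ \cite[Chapter 11]{O} give
\begin{gather*}
|\Ai(Z)|+(1+|Z|)^{-1/2}|\Ai'(Z)|\le C\env(Z),\qquad|\Ai'(-d_n)|\asymp d_n^{1/4},\\
|\Ai(Z)|\ge c\env(Z)\min\big\{1,(1+|Z|)^{1/2}\min_n|Z+d_n|\big\}.
\end{gather*}
By Lemma \ref{local} and Cauchy's estimates, $A_0$ stays away from zero near $y_*$. Thus, in a fixed complex neighborhood of $y_*$, the function $U$ is a nonvanishing holomorphic multiple of
\begin{equation}\label{airy}
\Theta(y)=\Ai(Z)+O\big((h^{1/3}+|\zeta|^{1/2})\env(Z)\big).
\end{equation}

On $\R^2$ the map $\zeta$ is an orientation preserving analytic diffeomorphism near $y_*$. Define $Y$ by $\zeta(Y(s))=-s$. Then $Y(0)=y_*$ and $Y'(0)=\ell^{-1}(-1)$, so $|Y|'>0$ on $[0,\rho]$ for small $\rho$.

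If $h^{2/3}d_n\le\rho$, then \eqref{airy} gives, for $\eta\in\C^2$ with $|\eta|\le1$,
\[
\frac{d_n^{1/2}}{\Ai'(-d_n)}\,\Theta\big(Y(h^{2/3}d_n)+h^{2/3}d_n^{-1/2}\eta\big)=\ell(\eta)+O(|\eta|^2)+O(h^{1/3}d_n^{1/2}).
\]
The last error is $O(\sqrt\rho)$, and Cauchy's estimates control its derivative. For small $\rho$, the inverse function theorem gives exactly one zero in a fixed small real ball around $\eta=0$. This zero is nondegenerate, has degree $+1$, and satisfies $y=Y(h^{2/3}d_n)+O(h)$. The balls for different $n$ are disjoint, since $d_{n+1}-d_n\asymp d_n^{-1/2}$. Conversely, by \eqref{airy} and the lower bound for $|\Ai|$, every real zero in a sufficiently small $\mathcal W$ lies in one of these balls.

The symmetries \eqref{sym} give the zeros in the other quadrants and preserve their degrees. Finally, $x=y/\sqrt h$ by Lemma \ref{scalar}, and $h=\alpha^2(1+O(\alpha^4))$ by \eqref{known}. After decreasing $\rho$ and $R_1$, we obtain both assertions of the theorem. Formula \eqref{radius} follows from \eqref{pos} with $n=1$.\qed

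\medskip
\noindent{\bf Proof of Theorem \ref{const}.}
We insert \eqref{chi} into \eqref{star}. In (I),
\[
|\chi(y)|=\frac{\delta(2|y|)^\Om}{2b(1+b)},\qquad\arg\chi(y)=2\arg z .
\]
In (II),
\[
\im\sqrt{\chi(y)}=\frac{\Om}{\Lambda^2-1}(2\Lambda y_2)^{1-\nu},\qquad\frac{y_1}{y_2}=b'\cot\big(\arg\sqrt{\chi(y)}\big).
\]
Since $\chi(y_*)\to\chi_0e^{i\pi\nu}$ and $Y(0)=y_*$, the stated limits follow.\qed

\end{document}
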